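\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\newcommand{\ii}{\sqrt{-1}}

\begin{document}

\title[The $J$-equation in adiabatic classes]{A necessary and sufficient condition for the $J$-equation in adiabatic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the $J$-equation is solvable in the adiabatic classes of a fibration of compact K\"ahler manifolds in two settings: fibrations over a curve, with arbitrary fibers, and holomorphic submersions whose fibers admit solutions, with arbitrary base. The criterion is an asymptotic inequality between intersection numbers. The point is that finitely many subvarieties decide it for all large values of the adiabatic parameter at once. The criterion also holds for arbitrary fibrations if the fibers satisfy a cohomological vanishing condition, or if the reference metric is sufficiently positive along the base.
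\end{abstract}

\maketitle

\section{Introduction}

A canonical metric on a fibered manifold can often be assembled from canonical metrics on the fibers and on the base, in a K\"ahler class that makes the base very large. This was done for constant scalar curvature metrics by Fine \cite{Fine} and Dervan--Sektnan \cite{DS}, and for the $J$-equation by Murakami \cite{Mur}. These constructions use smooth fibers and give sufficient conditions. Here we allow singular fibers, and we look for a condition that is also necessary.

Let $\omega,\chi$ be K\"ahler forms on a compact manifold $X$. The $J_\chi$-equation asks for a K\"ahler form $\omega'\in[\omega]$ such that the trace $\Lambda_{\omega'}\chi$ is constant. A \emph{subvariety} is always irreducible and of positive dimension, and may be $X$ itself. The \emph{slope} of a $p$-dimensional subvariety is
\[
\mu(W)=p\,\frac{\int_W\chi\wedge\omega^{p-1}}{\int_W\omega^p}.
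\]
The pair $([\omega],[\chi])$ is \emph{$J$-positive} if $\mu(W)<\mu(X)$ for all $W\ne X$, and \emph{$J$-nef} if the weak inequalities hold. Solvability is equivalent to $J$-positivity. This was conjectured by Lejmi--Sz\'ekelyhidi \cite{LS} and proved in \cite{GChen,DP21,Song}.

\begin{setup}\label{setup}
Let $\pi:X\to B$ be a surjective holomorphic map with connected fibers between compact connected K\"ahler manifolds, with $\dim X>\dim B\ge1$. Let $\chi$ and $\omega_B$ be K\"ahler forms on $X$ and $B$. Let $\omega_X$ be a closed real $(1,1)$-form such that $\omega_k=\omega_X+k\pi^*\omega_B$ is K\"ahler for large real $k$. We write $\mu_k$ for the slope with respect to $(\omega_k,\chi)$, and put $\zeta(k)=\sup_W\mu_k(W)$.
\end{setup}

The slope of a subvariety of a fiber does not depend on $k$. We denote the slope of the smooth fibers by $\mu_F$. The result that we improve is the following.

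\begin{theorem}[{\cite{Mur}}]\label{thm:Mur}
Suppose that $\pi$ is a submersion and that $\omega_X$ solves the $J$-equation on each fiber. Let $\chi_B$ be the K\"ahler form on $B$ obtained by averaging the horizontal part of $\chi$ over the fibers. If $([\omega_B],[\chi_B])$ is $J$-positive, then the $J_\chi$-equation is solvable in $[\omega_k]$ for $k\gg0$. Conversely, if $([\omega_k],[\chi])$ is $J$-nef for $k\gg0$, then $([\omega_B],[\chi_B])$ is $J$-nef.
\end{theorem}

Murakami also shows that $J$-nefness of the fibers of a submersion is necessary. Three cases are left undecided: singular fibers, fibers that are only $J$-nef, and a base that is only $J$-nef. Our first result holds for every fibration.

\begin{theorem}\label{thm:threshold}
In Setup \ref{setup}, the limit $c=\lim_{k\to\infty}\zeta(k)$ exists and is the largest slope of a subvariety of a fiber. Moreover, $c\le\zeta(k)\le c+C/k$ for $k\gg0$.
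\end{theorem}

We say that \emph{all fibers are $J$-nef} if $c=\mu_F$. We call a subvariety $V$ \emph{critical} if $\mu_k(V)\to c$. This means that the general fiber of $V\to\pi(V)$ has slope $c$. The main theorem is as follows.

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, assume one of the following.
\begin{enumerate}
\item[(a)] $B$ is a curve.
\item[(b)] $\pi$ is a submersion with $J$-positive fibers.
\item[(c)] $H^{2r-1}(Y,\mathbb R)=0$ whenever $Y$ is a finite union of $r$-dimensional subvarieties of slope $c$ in one fiber.
\item[(d)] $\chi$ has been replaced by $\chi+t\pi^*\omega_B$ with $t\ge t_0$, where $t_0$ is a constant determined by the original data.
\end{enumerate}
Then, for $k\gg0$, the set of subvarieties $W$ with $\mu_k(W)=\zeta(k)$ is finite, nonempty and independent of $k$. Consequently the following are equivalent.
\begin{enumerate}
\item The $J_\chi$-equation is solvable in $[\omega_k]$ for all $k\gg0$.
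\item It is solvable in $[\omega_k]$ for an unbounded set of $k$.
\item For each subvariety $W\neq X$ there is $k_W$ such that $\mu_k(W)<\mu_k(X)$ for $k\ge k_W$.
\end{enumerate}
\end{theorem}

The numerical criterion for a fixed class does not give (3)$\Rightarrow$(1), because $k_W$ could be unbounded. The theorem has the following explicit forms.

\begin{corollary}\label{cor:curve}
Let $B$ be a curve. The $J_\chi$-equation is solvable in $[\omega_k]$ for $k\gg0$ if and only if all fibers are $J$-nef and each critical $V\ne X$ with $\pi(V)=B$ satisfies $\mu_k(V)<\mu_k(X)$ for $k\gg0$.
\end{corollary}

\begin{corollary}\label{cor:sub}
In the situation of Theorem \ref{thm:Mur}, the $J_\chi$-equation is solvable in $[\omega_k]$ for $k\gg0$ if and only if $([\omega_B],[\chi_B])$ is $J$-nef and each of the finitely many subvarieties $Z\ne B$ with the same slope as $B$ satisfies $\mu_k(\pi^{-1}Z)<\mu_k(X)$ for $k\gg0$.
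\end{corollary}

\begin{corollary}\label{cor:twist}
In Setup \ref{setup}, suppose that one smooth fiber is $J$-positive. There is $t_0$ such that, for each $t\ge t_0$, the $J_{\chi+t\pi^*\omega_B}$-equation is solvable in $[\omega_k]$ for $k\gg0$ if and only if all fibers are $J$-nef. If $B$ is a curve, one can take $t_0=0$.
\end{corollary}

Neither hypothesis of the existence part of Theorem \ref{thm:Mur} is necessary. The total space can admit solutions when the base admits none, and even when no fiber admits one (Section \ref{sec:ex}).

We do not know whether Theorem \ref{thm:main} holds with none of (a)--(d) assumed. In that generality we reduce it to a single estimate, namely to excluding the conclusion of Proposition \ref{prop:drift}. We do not treat the deformed Hermitian--Yang--Mills equation.

For a fixed K\"ahler class, finiteness of the destabilizing subvarieties was studied by Khalid--Sj\"ostr\"om Dyrefelt \cite{KSD} and Sivaram--Sj\"ostr\"om Dyrefelt \cite{SSD}. Liu \cite{Liu} proved it for null subvarieties and optimal destabilizers in all dimensions; see also Fang--Ma \cite{FM}. We follow the induction on exceptional sets of \cite{KSD,Liu}, and the gluing of currents in \cite{BK,GChen,SSD}. We need in addition the sharp dependence on $k$ as the class degenerates. For this we replace mass concentration by a duality argument in the spirit of Lamari \cite{Lam}, Chiose \cite{Chi} and Popovici \cite{Pop}. The use of generic sequences of subvarieties is borrowed from equidistribution theory \cite{SUZ}. The estimate for case (a) is a relative of the height inequalities over function fields that are proved with Betti forms; see \cite{Xie}.

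\subsection*{Outline}
Subsection \ref{sec:pre} collects the tools. Subsection \ref{sec:gap} bounds the slopes of generic subvarieties in a fixed class, and Subsection \ref{sec:adiabatic} applies this to adiabatic classes. Theorem \ref{thm:threshold} and case (d) are proved in Subsection \ref{sec:threshold}, cases (b) and (c) in Subsection \ref{sec:bc}, case (a) in Subsection \ref{sec:a}, and the corollaries in Subsection \ref{sec:cor}. Section \ref{sec:ex} contains examples.

\section{$J$-equation}

\subsection{Preliminaries}\label{sec:pre}
We write $dd^c=\ii\partial\bar\partial$. Let $\omega,\chi$ be K\"ahler forms on a compact connected manifold $M$ of dimension $N$, and let $\zeta=\zeta(\omega,\chi)$ be the supremum of the slopes of its subvarieties. The slope $\mu(\Theta)$ of a nonzero closed positive current $\Theta$ of dimension $r$ is defined by the same formula as for subvarieties.

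Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\chi$ with respect to $\omega$, and put
\[
P_r(\omega)=\lambda_1+\dots+\lambda_r,\qquad Q(\omega)=P_N(\omega)=\Lambda_\omega\chi .
\]
The function $P_r$ is the largest trace of $\chi$ on an $r$-plane. It is convex and decreasing in $\omega$, and increasing in $\chi$. The form $P_r(\omega)\omega^r-r\chi\wedge\omega^{r-1}$ is strongly positive.

\begin{theorem}[{\cite[Theorem 1.11]{GChen}}]\label{thm:Chen}
Let $L>\zeta$ and let $w$ be a smooth positive volume form. There is a K\"ahler form $\omega'\in[\omega]$ such that $(L-Q(\omega'))\,\omega'^N$ is a positive constant multiple of $w$.
\end{theorem}

The uniform numerical hypothesis in \cite{GChen} holds here with $\epsilon=(L-\zeta)/N$. It follows that $\zeta=\inf_{\omega'}\max_MQ(\omega')$, and that $\mu(\Theta)\le\zeta$ for every $\Theta$.

We also use three facts about the untwisted equation. It is solvable if and only if the pair is $J$-positive \cite[Corollary 1.2]{Song}. A solution minimizes the $\mathcal J$-functional, since the $J$-flow decreases this functional and converges to the solution \cite{SW}. On a holomorphic submersion, fiberwise solutions depend smoothly on the base point \cite[Section 4]{Mur}.

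\begin{lemma}\label{lem:compare}
Let $\kappa$ be a K\"ahler form and $\theta$ a closed semipositive $(1,1)$-form on $M$ with $\int_M\theta^N>0$. There are $C>0$ and a proper analytic subset $E$ such that $\int\Theta\wedge\kappa^r\le C\int\Theta\wedge\theta^r$ for every closed positive current $\Theta$ of dimension $r$ with no mass on $E$.
\end{lemma}

\begin{proof}
By \cite{DP04} and Demailly's regularization, there is a function $\psi$ with $\theta+dd^c\psi\ge\epsilon\kappa$ that is smooth outside a proper analytic subset $E$ and tends to $-\infty$ along $E$. Let $\psi_R$ be a regularized maximum of $\psi$ and $-R$. Then $\theta+dd^c\psi_R$ is smooth and semipositive, and it is at least $\epsilon\kappa$ where $\psi>1-R$. Integrate its $r$-th power against $\Theta$ and let $R\to\infty$.
\end{proof}

For a holomorphic map $g$ to a compact manifold $B'$, let $I$ be the ideal of smooth forms generated by pullbacks of $1$-forms on $B'$.

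\begin{lemma}\label{lem:ideal}
Let $g:\mathcal X\to B'$ be holomorphic, let $Y\subset\mathcal X$ be compact analytic, and put $Y_b=Y\cap g^{-1}(b)$. Let $\Xi$ be a closed $q$-form whose class vanishes on each $Y_b$. Then, near $Y$, the form $\Xi$ is cohomologous to a form in $I$. If also $H^{q-1}(Y_b,\mathbb R)=0$ for all $b$, it is cohomologous to a form in $I^2$.
\end{lemma}

\begin{proof}
The cohomology of $Y_b$ is the direct limit of that of its neighborhoods, and each neighborhood contains $Y_{b'}$ for $b'$ near $b$. So there are a finite partition of unity $\{\rho_i\}$ on $B'$ and primitives $\eta_i$ of $\Xi$ near $Y\cap g^{-1}(\operatorname{supp}\rho_i)$. The form
\[
\Phi=\Xi-d\sum\rho_i\eta_i=-\sum d\rho_i\wedge\eta_i
\]
lies in $I$. Under the second hypothesis, near a given $Y_b$ we can write $\eta_i-\eta_{i_0}=d\xi_i$ for the indices with $b\in\operatorname{supp}\rho_i$. Since $\sum d\rho_i=0$, the form $\sum d\rho_i\wedge\xi_i\in I$ is a primitive of $\Phi$ near $Y_b$. Repeating the first step with these primitives gives a form in $I^2$.
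\end{proof}

\subsection{Slopes of generic subvarieties}\label{sec:gap}
Put $\mu=\mu(M)$. For a K\"ahler form $\omega'\in[\omega]$, let $\langle\cdot\rangle$ denote the mean with respect to $\omega'^N$, and take the eigenvalues $\lambda_l$ with respect to $\omega'$. For $1\le r<N$ and $L>\zeta$, define
\[
\gamma=\inf\bigl\{\langle\min(\lambda_{r+1},L-\mu)\rangle \;:\; \omega'\in[\omega]\text{ K\"ahler},\ Q(\omega')<L\bigr\}.
\]

\begin{proposition}\label{prop:gap}
For each $z>\zeta$ there is a proper analytic subset $E\subset M$ such that
\[
\mu(\Theta)\le z-2^{-r-2}\,(z-\mu+\gamma/4)
\]
for every nonzero closed positive current $\Theta$ of dimension $r$ with no mass on $E$.
\end{proposition}

\begin{proof}
Put $y=\mu-\gamma/4$ and $\epsilon=z-y>0$.

\emph{Step 1: duality.} Let $w$ be a smooth positive volume form of mass one, and let $\omega'$ be given by Theorem \ref{thm:Chen}. Since $\langle Q\rangle=\mu$ and $P_r\le Q-\lambda_{r+1}$,
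\[
\int P_r(\omega')\,w=\frac{\langle(L-Q)P_r\rangle}{L-\mu}
\le\mu-\frac{\langle(Q-\mu)^2+(L-Q)\lambda_{r+1}\rangle}{L-\mu}\le y .
\]
For the last inequality, use the second term of the numerator where $Q\le(L+\mu)/2$, and the first term elsewhere.

Let $\mathcal C\subset L^2(M)$ be the set of functions that dominate $P_r(\omega')$ for some K\"ahler form $\omega'\in[\omega]$. It is convex. If the constant $y$ were not in its closure, the Hahn--Banach theorem would give $\delta>0$ and an $L^2$ probability density $w_0\geq0$ with $\int P_r(\omega')w_0\ge y+\delta$ for all $\omega'$. Approximate $w_0$ in $L^1$ by smooth positive $w$. The forms $\omega'$ above satisfy $0\le P_r\le L$, so we get a contradiction.

Hence there are K\"ahler forms $\omega'_l\in[\omega]$ with $(P_r(\omega'_l)-y)_+\to0$ in $L^2$. Let $T$ be a weak limit of a subsequence. Choose a K\"ahler form $\omega_0\in[\omega]$ with $Q(\omega_0)<z$, and write $T=\omega_0+dd^c\varphi$.

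\emph{Step 2: local smoothing.} Fix a small $\delta>0$. Cover $M$ by finitely many coordinate balls $U_i$, each relatively compact in a chart on which $\omega_0=dd^ch_i$ and $\chi\le\chi_i\le(1+\delta)\chi$ for a constant form $\chi_i$. Let $\varrho_t$ be a radial mollifier of radius $t$, and put $\varphi_{i,t}=(\varphi+h_i)*\varrho_t-h_i$. Apply Jensen's inequality to $\omega'_l*\varrho_t$ with the reference form $\chi_i$, and let $l\to\infty$. This gives
\[
P_r(\omega_0+dd^c\varphi_{i,t})\le(1+\delta)y .
\]
In particular these forms are bounded below by a fixed multiple of $\chi$. We can therefore choose $\eta\in(0,1)$ and $C^2$-small functions $\tau_i\le0$ on $\overline U_i$ with the following properties. The zero sets of the $\tau_i$ cover $M$, we have $\tau_i<-\eta$ near $\partial U_i$, and
\begin{equation}\label{eq:pieces}
P_r\bigl(\omega_0+dd^c(\varphi_{i,t}+\tau_i)\bigr)\le z-\epsilon/2 .
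\end{equation}

We claim that there is $C$ such that, for each $\nu>0$, all small $t$ and all $x\in\overline U_i\cap\overline U_j$,
\begin{equation}\label{eq:overlap}
\varphi_{i,t}(x)\ge\nu\log t-1\quad\Longrightarrow\quad\varphi_{j,t}(x)\ge\varphi_{i,t}(x)-C\nu .
\end{equation}
Work in the $j$-th chart. Put $u=\varphi+h_j$ and $\hat u(t)=\sup_{B(x,t)}u$. Choose $A\ge1$ such that $B(x,At)$ contains the ball of radius $t$ about $x$ in the $i$-th chart. Then $\varphi_{i,t}(x)\le\hat u(At)-h_j(x)+O(t)$, so $\hat u(At)\ge\nu\log t-O(1)$. Since $\hat u$ is convex in $\log t$ and bounded above, $\hat u(3At)-\hat u(At)\le2\nu$ for small $t$.

The function $\hat u(3At)-u$ is nonnegative and superharmonic on $B(x,3At)$. It is at most $2\nu$ at some point $x'\in\overline{B(x,At)}$. The mean value inequality on $B(x',2At)\supset B(x,t)$ gives $u*\varrho_t(x)\ge\hat u(3At)-C\nu$. This proves \eqref{eq:overlap}.

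\emph{Step 3: gluing.} Fix $\nu$ with $C\nu<\eta/2$. Let $\psi_t$ be the regularized maximum, with parameter $\eta/8$, of the constant $\nu\log t$ and the functions $\varphi_{i,t}+\tau_i$ on $U_i$. By \eqref{eq:overlap}, the $i$-th function does not contribute near $\partial U_i$, so $\psi_t$ is smooth. By convexity and monotonicity, $\omega_0+dd^c\psi_t$ is K\"ahler and satisfies $P_r\le z$.

Let $E$ be the set where the Lelong number of $\varphi$ is at least $\nu$. It is a proper analytic subset by Siu's theorem. For $x\notin E$ we have $\varphi_{i,t}(x)-\nu\log t\to\infty$. So for small $t$ the constant does not contribute near $x$, and $P_r\le z-\epsilon/2$ at $x$ by \eqref{eq:pieces}.

The form $\tilde\omega_t=\omega_0+\frac12dd^c\psi_t$ thus satisfies $\tilde\omega_t\ge\omega_0/2$ and $P_r(\tilde\omega_t)\le z$, and $\limsup_{t\to0}P_r(\tilde\omega_t)\le z-\epsilon/4$ outside $E$. We have
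\[
\int\Theta\wedge(z\omega^r-r\chi\wedge\omega^{r-1})\ge2^{-r}\int\bigl(z-P_r(\tilde\omega_t)\bigr)\,\Theta\wedge\omega_0^r ,
\]
and Fatou's lemma completes the proof.
\end{proof}

\subsection{Adiabatic estimates}\label{sec:adiabatic}
We return to Setup \ref{setup}, and write $\alpha=\omega_X$ and $\beta=\pi^*\omega_B$. Replacing $\alpha$ by $\omega_{k_1}$ only translates $k$. We do this freely, and assume that $\alpha$ is K\"ahler. By Theorem \ref{thm:Chen}, $\zeta(k)$ is non-increasing, so $c=\lim\zeta(k)$ exists. Every subvariety of a fiber has slope at most $c$, and in particular $c>0$. This subsection also applies to the constant map, with $\beta=0$.

Put $D_r=c\alpha^r-r\chi\wedge\alpha^{r-1}$. For a $p$-dimensional subvariety $W$, put
\[
d_l=\int_W\beta^l\wedge\alpha^{p-l},\qquad \Delta_l=\int_W\beta^l\wedge D_{p-l},
\]
with $d_l=0$ for $l>p$. Then $|\Delta_l|\le Cd_l$ and $d_{l+1}\le Cd_l$, and
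\begin{equation}\label{eq:expand}
\int_W\omega_k^p=\sum_l\binom plk^ld_l,\qquad
\bigl(c-\mu_k(W)\bigr)\int_W\omega_k^p=\sum_l\binom plk^l\Delta_l .
\end{equation}

Fix a subvariety $V$, and put $N=\dim V$, $n=\dim\pi(V)$ and $m=N-n$. Then
\[
\mu_k(V)=\mu_\infty(V)+a(V)/k+O(k^{-2}),
\]
where $\mu_\infty(V)\le c$ is the slope of the general fiber of $V\to\pi(V)$, or $0$ if $m=0$.

By Hironaka's flattening theorem \cite{Hir}, there is a smooth K\"ahler modification $(B',\kappa')$ of $\pi(V)$ such that the strict transform $Y\subset X\times B'$ of $V$ is flat over $B'$. Let $(M,\kappa)$ be a K\"ahler resolution of $Y$, with its map $g:M\to B'$. We suppress pullbacks, and identify subvarieties of $V$ outside the exceptional locus with their strict transforms.

On $M$ we use the K\"ahler forms $\omega_k^s=\omega_k+s\kappa$ and $\chi^s=\chi+s^2\kappa$. If $\omega'$ is K\"ahler on $X$, the trace of $\chi^s$ with respect to $\omega'+s\kappa$ is at most $Q(\omega')+Ns$. Hence
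\begin{equation}\label{eq:perturb}
\zeta(\omega_k^s,\chi^s)\le\zeta(k)+Ns .
\end{equation}
Fix $k$ and $r<N$, and let $L>\zeta(k)$. Let $\gamma_r$ be the lower limit, as $s\to0$, of the constant $\gamma$ of $(\omega_k^s,\chi^s,L)$. By Lemma \ref{lem:compare}, the perturbation changes slopes by $O(s)$, uniformly for currents with no mass on a fixed proper analytic subset. We apply Proposition \ref{prop:gap} with one small $s$. For each $\delta>0$ we obtain a proper analytic subset of $M$ such that the closed positive currents $\Theta\ne0$ of dimension $r$ with no mass on it satisfy
\begin{equation}\label{eq:gapV}
\mu_k(\Theta)\le\zeta(k)-2^{-r-2}\bigl(\zeta(k)-\mu_k(V)+\gamma_r/4\bigr)+\delta .
\end{equation}

\begin{proposition}\label{prop:apriori}
There is a proper analytic subset $E_V\subset V$ such that, after any sufficiently large translation of $k$, there are $\epsilon,C>0$ with the following properties. Let $W\subsetneq V$ be a subvariety of dimension $p$ not contained in $E_V$, and put $j=p-m$.
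\begin{enumerate}
\item[(i)] If $V$ is not critical or $p<m$, then $\Delta_l\ge\epsilon d_l$ for all $l$.
\item[(ii)] If $V$ is critical and $p\ge m$, then $m\ge1$, $0\le j<n$, $d_j>0$, and
\[
\Delta_l\ge\epsilon d_l\ \ (l>j),\qquad|\Delta_j|\le C\sqrt{d_jd_{j+1}},\qquad d_l\le Cd_j\ \ (l<j).
\]
Under hypothesis {\rm(c)} we also have $|\Delta_j|\le C\bigl(d_{j+1}+\sqrt{d_jd_{j+2}}\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $L=2c$ and $k$ large. For small $s$ we have $L-\mu\ge c/2$. If $r<m$ and $Q(\omega')<L$, then
\[
\min(\lambda_{r+1},L-\mu)\ge\frac{\lambda_m}4\ge\frac{(2c)^{1-m}}4\,\frac{\chi^m\wedge\omega'^n}{\omega'^N}.
\]
So $\gamma_r$ is at least a fixed multiple of $\int_V\chi^m\wedge\omega_k^n/\int_V\omega_k^N$, which has a positive limit as $k\to\infty$. If $V$ is not critical, then $\zeta(k)-\mu_k(V)$ has a positive limit.

Thus, if $r<m$ or $V$ is not critical, the right side of \eqref{eq:gapV} is at most $c-\epsilon$ for one large value $k=k_1$. Translate so that $\alpha=\omega_{k_1}$, and take $\Theta=[W]\wedge\beta^l$ with $r=p-l$. We obtain $\Delta_l\ge\epsilon d_l$; the case $l=p$ is trivial. These inequalities persist under further translations, by the binomial formula. This proves (i) and the first estimate of (ii).

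Now let $V$ be critical, so that $m\ge1$. Each fiber $Y_b$ has pure dimension $m$, and its components lie in a fiber of $\pi$. So $D_m$ has nonnegative degree on each component. By flatness, the sum of these degrees with multiplicities is independent of $b$, and it is zero because $V$ is critical. Hence all components have slope $c$, and the class of $D_m$ vanishes on $Y_b$. The class of $\alpha^{m+1}$ vanishes on $Y_b$ for dimension reasons. By Lemma \ref{lem:ideal}, both are cohomologous on $M$ to forms in $I$. Under (c), $D_m$ is cohomologous to a form in $I^2$.

Apply Lemma \ref{lem:compare} to $\alpha$ on $M$ and to $\beta$ on $B'$. After enlarging $E_V$, we get
\[
\int_W\kappa'^l\wedge\kappa^{p-l}\le C\int_W\kappa'^l\wedge\alpha^{p-l}\le Cd_l .
\]
Let $\Phi\in I$ have degree $2(p-l)$. The $(p,p)$-part of $\beta^l\wedge\Phi$ is a finite sum of terms $\sigma\wedge\bar\sigma'$. Here $\sigma,\sigma'$ are $(p,0)$-forms with at least $l$ factors pulled back from $B'$, and one of them has at least $l+1$ such factors. The Cauchy--Schwarz inequality gives
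\begin{equation}\label{eq:CS}
\Bigl|\int_W\beta^l\wedge\Phi\Bigr|\le C\sqrt{d_ld_{l+1}} .
\end{equation}
For $\Phi\in I^2$ the same argument gives the bound $C(d_{l+1}+\sqrt{d_ld_{l+2}})$. This proves the estimates for $\Delta_j$.

For $l<j$, apply \eqref{eq:CS} to $\alpha^{j-l-1}$ times the representative of $\alpha^{m+1}$. It gives $d_l\le C\sqrt{d_ld_{l+1}}$, and so $d_l\le Cd_{l+1}$. In particular $d_j>0$.
\end{proof}

In case (ii), we combine \eqref{eq:expand} with the inequality
\[
Ck^{j+1}\sqrt{d_jd_{j+1}}\le\tfrac\epsilon2k^{j+2}d_{j+1}+C'k^jd_j .
\]
For $k\ge1$ this gives
\begin{equation}\label{eq:basic}
k\bigl(\mu_k(W)-c\bigr)\int_W\omega_k^p\le Ck^jd_j-\frac\epsilon2\sum_{l>j}\binom plk^{l+1}d_l .
\end{equation}

\subsection{Proof of Theorem \ref{thm:threshold} and of case (d)}\label{sec:threshold}
Form a list of subvarieties as follows. Start with $X$, and for each listed $V$ add the positive-dimensional components of $E_V$. The list is finite, so one translation of $k$ serves for all its members. If $W$ is not listed and $V$ is a minimal listed subvariety containing it, then Proposition \ref{prop:apriori} applies to $W\subsetneq V$.

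\begin{proof}[Proof of Theorem \ref{thm:threshold}]
An unlisted $W$ satisfies $\mu_k(W)\le c-\epsilon$ in case (i). In case (ii) it satisfies $\mu_k(W)\le c+C/k$, by \eqref{eq:basic}. The listed subvarieties also satisfy $\mu_k\le c+C/k$, which proves the upper bound.

If no listed subvariety were critical, only case (i) would occur, and we would have $\zeta(k)<c$ for large $k$. So some $V$ is critical, and the components of its general fiber have slope $c$.
\end{proof}

For the constant map, only case (i) occurs. Hence, for any pair of K\"ahler classes, the supremum of the slopes is attained, and only by finitely many subvarieties. For $J$-nef pairs this is the finiteness theorem of \cite{Liu}.

Let $\mathcal M(k)$ be the nonempty set of subvarieties with $\mu_k(W)=\zeta(k)$. To prove Theorem \ref{thm:main}, it suffices to show that
\begin{equation}\label{eq:goal}
\bigcup_{k\ge k_0}\mathcal M(k)\quad\text{is finite for some }k_0 .
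\end{equation}
Indeed, finitely many rational functions of $k$ are eventually ordered, so $\mathcal M(k)$ is then eventually constant. The equation is solvable in $[\omega_k]$ exactly when $\mathcal M(k)=\{X\}$. Each of (1), (2), (3) therefore says that the eventual value of $\mathcal M(k)$ is $\{X\}$.

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(d)}]
We keep the list made for $\chi$. Let $\mu^t_k$ be the slope for $\chi+t\beta$, where $t\ge0$. Then
\[
k\bigl(\mu^t_k(W)-\mu_k(W)\bigr)\int_W\omega_k^p=t\sum_l l\binom plk^ld_l .
\]
A listed critical $V$ with $n=\dim\pi(V)$ thus satisfies
\begin{equation}\label{eq:twistV}
\mu_k^t(V)=c+\frac{nt+a(V)}k+O(k^{-2}).
\end{equation}
Let $W$ be unlisted and let $k\ge 2t\dim X/\epsilon$. In case (i), $\mu_k^t(W)\le c-\epsilon/2$. In case (ii), the new terms with $l>j$ are absorbed by the last sum in \eqref{eq:basic}, and we get
\[
\mu^t_k(W)\le c+\frac{(n-1)t+C}k,
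\]
with $C$ independent of $t$. Choose $t_0$ larger than $C-a(V)$ for all listed critical $V$. For $t\ge t_0$ and $k\gg0$, every subvariety of maximal slope is then listed. This is \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in cases (b) and (c)}\label{sec:bc}
Suppose that \eqref{eq:goal} fails. Then there are $k_i\to\infty$ and distinct $W_i\in\mathcal M(k_i)$. Let $V$ be a subvariety of least dimension containing infinitely many of them. After passing to a subsequence, all $W_i$ are proper subvarieties of $V$ of the same dimension $p$, and every proper analytic subset of $V$ contains only finitely many of them.

Since $\mu_{k_i}(W_i)\ge c$, we are in case (ii) of Proposition \ref{prop:apriori}. From now on $d_l$ and $\Delta_l$ refer to $W_i$. By \eqref{eq:basic},
\begin{equation}\label{eq:vertical}
d_l\le Ck_i^{\,j-l-1}d_j\quad(l>j),\qquad
\int_{W_i}\omega_{k_i}^p=\binom pjk_i^jd_j\bigl(1+O(k_i^{-1})\bigr).
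\end{equation}
In particular $k_i\Delta_j/d_j$ is bounded. The next proposition uses none of (a)--(d).

\begin{proposition}\label{prop:drift}
Along a subsequence, $-k_i\Delta_j/d_j$ has a positive limit.
\end{proposition}

\begin{proof}
Fix a large $k$ and put $L=\zeta(k)+1/k$. We first show that $\gamma_p\ge\epsilon/k$, with $\epsilon>0$ independent of $k$.

Let $s$ be small, and let $\omega'\in[\omega_k^s]$ be a K\"ahler form on $M$ with $Q(\omega')<L$. Let $Q_F$ be the trace of $\chi^s$ along the fibers of $g$, defined at the regular points. Since $Q_F\le\lambda_1+\dots+\lambda_m$, we have $\lambda_{m+1}\le L-Q_F$. The integral $\int_M(L-Q_F)\,\omega'^m\wedge\beta^n$ depends only on the classes. As $s\to0$ it tends to $(L-c)\int_V\alpha^m\wedge\beta^n$, which is at most $C/k$ by Theorem \ref{thm:threshold}. As $\chi\le L\omega'$, we get
\[
\int_M\lambda_{m+1}\,\chi^m\wedge\beta^n\le C/k .
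\]
So $\lambda_{m+1}\le C'/k$ on a set carrying half the mass of $\chi^m\wedge\beta^n$. We also have $L-\mu\ge1/(2k)$. On that set, therefore,
\[
\min(\lambda_{p+1},L-\mu)\,\omega'^N\ge C^{-1}\lambda_N\,\omega'^N
=\frac{C^{-1}(\chi^s)^N}{\lambda_1\cdots\lambda_{N-1}}\ge C^{-1}k^{n-1}\chi^m\wedge\beta^n ,
\]
where $C$ changes from term to term. The total volume is at most $Ck^n$, so $\gamma_p\ge\epsilon/k$. After decreasing $\epsilon$, the estimate \eqref{eq:gapV} gives, for each large $k$,
\begin{equation}\label{eq:fixedk}
\limsup_{i\to\infty}\mu_k(W_i)\le\zeta(k)-\epsilon/k .
\end{equation}

Pass to a subsequence along which $k_i\Delta_j/d_j$ converges, as do $d_l/d_j$ and $\Delta_l/d_j$ for $l<j$. Put $A=-\frac j{m+1}\lim\Delta_{j-1}/d_j$, with $A=0$ if $j=0$. By \eqref{eq:vertical}, we have $\Delta_l/d_j\to0$ for $l\ge j$ and $d_l/d_j\to0$ for $l>j$. So \eqref{eq:expand} gives
\[
\lim_{i\to\infty}\mu_k(W_i)=c+A/k+O(k^{-2}).
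\]
By \eqref{eq:fixedk}, $A\le\liminf_{k\to\infty}k(\zeta(k)-c)-\epsilon$.

Now use \eqref{eq:expand} at $k=k_i$, and discard the terms with $l>j$, for which $\Delta_l\geq0$. We obtain
\[
k_i\bigl(\zeta(k_i)-c\bigr)\le A-k_i\Delta_j/d_j+o(1).
\]
Hence the limit of $-k_i\Delta_j/d_j$ is at least $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(c)}]
Proposition \ref{prop:apriori} and \eqref{eq:vertical} give $|\Delta_j|\le Ck_i^{-3/2}d_j$. This contradicts Proposition \ref{prop:drift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(b)}]
By Theorem \ref{thm:threshold}, $c=\mu_F$. The critical subvarieties are the preimages of irreducible analytic subsets of $B$, so $m$ is the relative dimension of $\pi$.

Choose a representative $\omega_X$ of $[\alpha]$ that solves the equation on each fiber. Let $\chi_{\mathcal H}$ be the horizontal part of $\chi$ for the splitting defined by $\omega_X$, and let $v$ be the volume of a fiber. Then
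\begin{equation}\label{eq:chiB}
\chi_B=v^{-1}\pi_*(\chi_{\mathcal H}\wedge\omega_X^m)=-\frac{\pi_*\bigl(c\,\omega_X^{m+1}-(m+1)\chi\wedge\omega_X^m\bigr)}{(m+1)v}
\end{equation}
is K\"ahler \cite[Section 2.1]{Mur}. Let $\mu_B$ denote the slope for $(\omega_B,\chi_B)$, and let $\zeta_B$ be its supremum. By \eqref{eq:expand}, each subvariety $Z\subset B$ satisfies
\begin{equation}\label{eq:base}
\mu_k(\pi^{-1}Z)=c+\mu_B(Z)/k+O(k^{-2}).
\end{equation}
Fix $\delta>0$. Then $\zeta(k)\ge c+(\zeta_B-\delta)/k$ for large $k$.

Choose a K\"ahler form $S\in[\omega_B]$ with $\Lambda_S\chi_B<\zeta_B+\delta$. We use the first-order approximate solution of \cite[Section 2.2]{Mur}. Let $\mathcal F$ be the linearization of the trace along the fibers. The function $\Lambda_S\chi_B-\Lambda_S\chi_{\mathcal H}$ has mean zero on each fiber, so it equals $\mathcal F\varphi$ for a smooth function $\varphi$. The form $T=\omega_X+kS+k^{-1}dd^c\varphi$ then satisfies
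\[
\Lambda_T\chi=c+k^{-1}\Lambda_S\chi_B+O(k^{-2}),\qquad kS\le2T\quad(k\gg0).
\]

Take $k=k_i$ and $W=W_i$, with $i$ large. At a smooth point of $W$, let $\{w_l\}$ be a $T$-orthonormal basis of the normal space, and put $R=\sum|w_l|_\chi^2$. This is $\Lambda_T\chi$ minus the trace of $\chi$ on $W$. Since $\mu_k(W)=\zeta(k)$,
\begin{equation}\label{eq:R}
\int_WR\,T^p\le\frac{3\delta}k\int_WT^p .
\end{equation}

In the rest of the proof, constants are independent of $\delta$ once $i$ is large. Let $e$ be a vertical vector of unit length for $T$, with tangential and normal parts $e^\top,e^\perp$. Since $S(e,\cdot)=0$, we have $|T(e,\bar w)|\le C|w|_\chi$ for all $w$. Hence $|e^\perp|_T^2\le CR$, and
\[
|e^\top|^2_{kS}=|e^\perp|^2_{kS}\le2CR .
\]
If $CR\le1/2$, the vectors $e^\top$ span an $m$-dimensional subspace of $TW$ on which $kS\le4CR\,T$. So at most $j$ eigenvalues of $kS|_W$ with respect to $T|_W$ exceed $4CR$. This also holds if $CR>1/2$, because all eigenvalues are at most $2$. Therefore
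\[
(kS)^{j+1}\wedge T^{m-1}\le C'R\,T^p\quad\text{on }W.
\]
Integrating and using \eqref{eq:R} and \eqref{eq:vertical}, we get $k^{j+1}d_{j+1}\le C''\delta k^{j-1}d_j$. As $\delta$ is arbitrary, $k_i^2d_{j+1}/d_j\to0$. By Proposition \ref{prop:apriori}, $k_i\Delta_j/d_j\to0$, which contradicts Proposition \ref{prop:drift}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in case (a)}\label{sec:a}
We keep the sequence $W_i\subset V$ of Subsection \ref{sec:bc}. Now $n=1$ and $j=0$, so the $W_i$ are divisors in $M$, and $k_i^2d_1\le Cd_0$. Let $f:M\to\Sigma$ be the Stein factorization of $g$. We regard $\beta$ also as a form on the curve $\Sigma$, and use the ideal $I$ of $f$. Let $\Sigma^\circ$ be the set of regular values, $M^\circ=f^{-1}(\Sigma^\circ)$, and $F_b=f^{-1}(b)$. We write $F$ for a smooth fiber.

Let $\Xi\in H^{m,m}(M,\mathbb R)$ satisfy $\int_F\Xi=0$. The pairing $(G,G')\mapsto G\cdot G'\cdot\kappa^{m-1}$ on divisors supported in a fiber is negative semidefinite, with kernel spanned by the fiber (Zariski's lemma). So there is a real divisor $G$, supported in the singular fibers, such that $\Xi-G\cdot\kappa^{m-1}$ has degree zero on every component of every fiber.

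For large $i$, each component of $G$ has nonnegative intersection with $W_i\cdot\kappa^{m-1}$, bounded by that of the whole fiber. Thus $|G\cdot W_i\cdot\kappa^{m-1}|\le Cd_1$. By Lemma \ref{lem:ideal} and \eqref{eq:CS}, $|\int_{W_i}\Xi|\le C\sqrt{d_0d_1}$. After passing to a subsequence we obtain linear functionals
\[
\ell(\Xi)=\lim\frac{k_i}{d_0}\int_{W_i}\Xi,\qquad
\ell'(\Xi')=\lim\frac{k_i^2}{d_0}\int_{W_i}\beta\wedge\Xi',
\]
where $\Xi$ is as above and $\Xi'\in H^{m-1,m-1}(M,\mathbb R)$. The functional $\ell$ vanishes on $G\cdot\kappa^{m-1}$ and on $\beta\wedge\Xi'$. By \eqref{eq:expand}, the inequality $\mu_{k_i}(W_i)\ge\mu_{k_i}(V)$ gives
\begin{equation}\label{eq:tight}
-\ell(D_m)-m\ell'(D_{m-1})\ge a(V)=-\frac{\int_MD_{m+1}}{(m+1)\int_M\beta\wedge\alpha^m}.
\end{equation}
We prove the opposite inequality for perturbed classes.

\begin{proposition}\label{prop:height}
Let $\hat\alpha,\hat\chi$ be K\"ahler forms on $M$, let $\hat c$ be the slope of $F$ for this pair, and put $\hat D_r=\hat c\hat\alpha^r-r\hat\chi\wedge\hat\alpha^{r-1}$. Suppose that, for some $\epsilon>0$, all closed positive currents of dimension $r<m$ in the smooth fibers have slope at most $\hat c-\epsilon$. Then
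\[
-\ell(\hat D_m)-m\ell'(\hat D_{m-1})\le\frac{K}{\int_M\beta\wedge\alpha^m},\qquad K=-\frac1{m+1}\int_M\hat D_{m+1}.
\]
\end{proposition}

\begin{proof}
The smooth fibers are $J$-positive. Let $\omega=\hat\alpha+dd^c\varphi$ be a smooth form on $M^\circ$ that solves the $J_{\hat\chi}$-equation on each of them, and put
\[
\Omega=\hat c\,\omega^{m-1}-(m-1)\hat\chi\wedge\omega^{m-2},\qquad\Phi_0=\hat c\,\omega^m-m\hat\chi\wedge\omega^{m-1}\in I .
\]

\emph{Step 1: an energy.} At a point of $M^\circ$, take a coordinate $z$ on $\Sigma$. Take $(1,0)$-covectors $e_1,\dots,e_m$ that annihilate the $\omega$-horizontal direction and in which $\omega$ and $\hat\chi$ have vertical parts
\[
\omega_{\mathcal V}=\ii\sum e_l\wedge\bar e_l,\qquad\hat\chi_{\mathcal V}=\ii\sum\lambda_le_l\wedge\bar e_l .
\]
Then $\sum\lambda_l=\hat c$. For $u=\sum u_le_l$, let $\Pi_u$ be the hyperplane $dz=u$, and put $|u|^2=\sum\lambda_l|u_l|^2$. On $\Pi_u$ we have
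\[
m\ii\,dz\wedge d\bar z\wedge\Omega=|u|^2\,\omega_{\mathcal V}^m .
\]
A real $2m$-form $\Phi\in I$ restricts on $\Pi_u$ to $(2\operatorname{Re}\phi(u)+q(u))\,\omega_{\mathcal V}^m$, with $\phi$ linear and $q$ Hermitian. Using the dual norm of $\phi$, define
\[
\|\Phi\|^2=|\phi|^2\ii\,dz\wedge d\bar z,\qquad\mathcal E(\Phi)=\int_{M^\circ}\|\Phi\|^2\wedge\omega^m .
\]
The definition is independent of the choices, and $\sqrt{\mathcal E}$ is a seminorm.

For $\Phi_0$ we have $\phi(u)=-\sum\hat\chi_{0\bar l}u_l$, where the index $0$ is horizontal. Positivity of $\hat\chi$ gives $\sum|\hat\chi_{0\bar l}|^2/\lambda_l\le\hat\chi_{0\bar0}$. Hence $\mathcal E(\Phi_0)\le\int_{\Sigma^\circ}\chi_\Sigma$, where, as in \eqref{eq:chiB},
\[
\chi_\Sigma=f_*(\hat\chi_{\mathcal H}\wedge\omega^m)=-\frac{f_*\hat D_{m+1}}{m+1}+dd^c\mathcal J .
\]
Here
\[
\mathcal J(b)=\int_0^1\!\int_{F_b}\varphi\,(m\hat\chi\wedge\omega_t^{m-1}-\hat c\,\omega_t^m)\,dt,\qquad\omega_t=\hat\alpha+t\,dd^c\varphi ,
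\]
is the value of the $\mathcal J$-functional of $F_b$ at its minimizer. In particular $\mathcal J\le0$.

Moreover $f_*(\hat\chi\wedge\hat\alpha^m)+dd^c\mathcal J\ge\chi_\Sigma\ge0$ on $\Sigma^\circ$, and the first term is a finite positive measure without atoms on $\Sigma$. So $\mathcal J$ plus a local potential of that measure extends subharmonically across the critical values. Thus $dd^c\mathcal J$ is a measure on $\Sigma$ of total mass zero, with nonnegative mass at these points. We conclude that $\mathcal E(\Phi_0)\le K$.

\emph{Step 2: truncation.} Let $G$ be the divisor associated above with $\Xi=\hat D_m$. Let $\gamma_G$ be a smooth form in its class, and put $\Xi_1=\hat D_m-\gamma_G\wedge\kappa^{m-1}$. On $M^\circ$ we have $\Phi_0=\Xi_1+dd^c\Psi$ for a smooth form $\Psi$. Over small discs about the critical values, $\Xi_1=d\xi_0$ with $\xi_0$ smooth and bounded. Over the punctured discs, $\xi=\xi_0+d^c\Psi$ is therefore a primitive of $\Phi_0$, and it is closed on each fiber.

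For a holomorphic $1$-form $u$ on $F_b$, the form $\ii u\wedge\bar u$ is closed and positive. The hypothesis gives
\begin{equation}\label{eq:qb}
q_b(u):=\int_{F_b}\ii u\wedge\bar u\wedge\Omega\ge\epsilon\int_{F_b}\ii u\wedge\bar u\wedge\hat\alpha^{m-1}.
\end{equation}
For $m=1$ this holds with $\epsilon=\hat c$. It follows that multiplication by $\Omega$ is an isomorphism $H^1(F_b,\mathbb R)\to H^{2m-1}(F_b,\mathbb R)$. So $\xi|_{F_b}$ is cohomologous to $(u_b+\bar u_b)\wedge\Omega$ for a unique holomorphic $u_b$, which depends smoothly on $b$. Since $u_b$ is $d$-closed and $d^c$-closed, \eqref{eq:qb} gives
\[
q_b(u_b)=\int_{F_b}\ii u_b\wedge\xi=\int_{F_b}\ii u_b\wedge\xi_0\le C\,q_b(u_b)^{1/2}.
\]
Thus $q_b(u_b)$ stays bounded as $b$ approaches a critical value. Using the Green operators of the fibers, choose a smooth form $\eta$ such that $\xi'=\xi-d\eta$ restricts to $(u_b+\bar u_b)\wedge\Omega$ on each $F_b$.

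Let $0\le\rho\le1$ be a cutoff function on $\Sigma$ that vanishes near the critical values and equals $1$ near the complement of the discs. Put
\[
\Phi=\Phi_0-d\bigl((1-\rho)\xi'\bigr)=\rho\,\Phi_0+d\rho\wedge\xi' .
\]
This form lies in $I$ and has compact support in $M^\circ$. It is cohomologous to $\Xi_1$ on $M$, because
\[
\Phi-\Xi_1=d\bigl(\rho\,d^c\Psi-(1-\rho)\xi_0+d\rho\wedge\eta\bigr).
\]
The pointwise Cauchy--Schwarz inequality for $\Omega$ gives
\[
\mathcal E(d\rho\wedge\xi')\le C\sup_bq_b(u_b)\int_\Sigma\ii\partial\rho\wedge\bar\partial\rho .
\]
A logarithmic cutoff makes the last integral arbitrarily small. Given $\delta>0$, we may therefore assume that $\mathcal E(\Phi)\le K+\delta$.

\emph{Step 3: integration over $W_i$.} The continuous form $\Gamma=f_*(\|\Phi\|^2\wedge\omega^m)$ has compact support in $\Sigma^\circ$ and integral at most $K+\delta$. Choose a smooth form $S\ge0$ on $\Sigma$ that is cohomologous to $\beta$, compactly supported in $\Sigma^\circ$, positive on $\operatorname{supp}\rho$, and such that
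\[
\Gamma\le\frac{K+2\delta}{\int_\Sigma\beta}\,S .
\]
For large $k$, the form
\[
\Phi+(1+\delta)km\,S\wedge\Omega+\frac1k\,\frac{\|\Phi\|^2}S\,\omega_{\mathcal V}^m
\]
is nonnegative on every hyperplane. Indeed, on $\Pi_u$ the term $\delta km\,S\wedge\Omega$ dominates $q(u)$, and the remaining terms complete a square. Such hyperplanes are dense.

Take $k=k_i$, integrate over $W_i$, and multiply by $k_i/d_0$. The first two terms converge to $\ell(\hat D_m)$ and $(1+\delta)m\ell'(\hat D_{m-1})$.

For the third term, pass to a weak limit of $[W_i]/d_0$. It is a closed positive $(1,1)$-current, and it is annihilated by area forms of $\Sigma$ because $d_1/d_0\to0$. On $M^\circ$ it is therefore of the form $\int[F_b]\,d\sigma(b)$, with $\sigma(\Sigma^\circ)\le1/\int_F\alpha^m$. So the third term converges to
\[
\int_{\Sigma^\circ}\frac\Gamma S\,d\sigma\le\frac{K+2\delta}{\int_M\beta\wedge\alpha^m}.
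\]
Letting $\delta\to0$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in case {\rm(a)}]
Choose $\theta>0$ such that $\chi-\theta\beta$ is K\"ahler on $X$. For $0<s\ll\delta$, put
\[
\hat\alpha=\alpha+s\kappa,\qquad\hat\chi=\chi-\theta\beta+s^2\kappa+\delta\hat\alpha .
\]
Then $\hat c=c+m\delta+O(s)$. Letting $k\to\infty$ in \eqref{eq:perturb}, we see that closed positive currents of dimension $r$ in the fibers have slope at most $c+Ns+r\delta$ for $(\hat\alpha,\hat\chi)$. So Proposition \ref{prop:height} applies.

Now let $s\to0$ and then $\delta\to0$. Replacing $\chi$ by $\chi-\theta\beta$ changes $D_r$ by $r\theta\beta\wedge\alpha^{r-1}$. This changes neither $\ell(D_m)$ nor $\ell'(D_{m-1})$, and it lowers $a(V)$ by $\theta$. We obtain
\[
-\ell(D_m)-m\ell'(D_{m-1})\le a(V)-\theta,
\]
which contradicts \eqref{eq:tight}.
\end{proof}

\subsection{Proofs of the corollaries}\label{sec:cor}
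If the equation is solvable for $k\gg0$, then $\zeta(k)=\mu_k(X)$, and so $c=\mu_F$. This also holds for $\chi+t\beta$, which has the same slopes on the fibers. Together with \eqref{eq:base}, it gives the necessity in all three corollaries.

Conversely, suppose that $c=\mu_F$, and let $V$ belong to the eventual value of $\mathcal M(k)$. Then $V$ is critical. It is not contained in a fiber. Otherwise $\zeta(k)=c$, and all smooth fibers would belong to the finite set $\mathcal M(k)$.

If $B$ is a curve, it follows that $\pi(V)=B$. The condition of Corollary \ref{cor:curve} then forces $V=X$. In Corollary \ref{cor:sub} we have $V=\pi^{-1}Z$ with $\dim Z\ge1$. By \eqref{eq:base} and $J$-nefness, $\mu_B(Z)=\mu_B(B)$, so the stated condition again forces $V=X$. The finiteness of the set of such $Z$ was noted in Subsection \ref{sec:threshold}.

For Corollary \ref{cor:twist}, let $V\ne X$ be a subvariety with $\pi(V)=B$. The flat model $Y$ specializes the general fiber of $V$ to an effective cycle of the same slope in the given $J$-positive fiber. That cycle has smaller dimension than the fiber, so $V$ is not critical. If $B$ is a curve, Corollary \ref{cor:curve} applies. In general, every listed critical $V\ne X$ has $\dim\pi(V)<\dim B$. By \eqref{eq:twistV}, for large $t$ and $k\gg0$ the only subvariety of maximal slope is $X$. \qed

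\section{Examples}\label{sec:ex}

\begin{example}[Fibered surfaces and conic bundles]
Let $X$ be a surface fibered over a curve. By Corollary \ref{cor:twist}, the $J_\chi$-equation is solvable in $[\omega_k]$ for $k\gg0$ if and only if the ratio $\int_C\chi/\int_C\omega_X$ is the same for all components $C$ of all fibers. The case without singular fibers is contained in \cite{SD}; see also \cite{Mur}.

If all fibers of $\pi$ are plane conics, then (c) holds. So Theorem \ref{thm:main} applies to conic bundles over a base of any dimension.
\end{example}

For the next two examples, let $C$ be an elliptic curve. Let $Y_0$ be the blowup of $C\times C$ at a point, with exceptional curve $E$. Let $H$ be the pullback of the product principal polarization, so that $H^2=2$. The classes $H-xE$ are K\"ahler for $0<x<1$. Choose K\"ahler forms
\[
\alpha_0\in H-\tfrac12E,\qquad\chi_0\in H-\tfrac89E .
\]
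The slope of $Y_0$ is $16/9$, and $\frac{16}9[\alpha_0]-[\chi_0]=\frac79H$. So this pair is $J$-nef, and $E$ is the only curve of slope $16/9$.

\begin{example}[A base with no solution]
Let $X=\mathbb P^1\times Y_0\to Y_0$, with $\omega_B=\alpha_0$, $\chi=\omega_{FS}+\chi_0$ and $\omega_X=\omega_{FS}+\tau\chi_0$. For every $\tau$ we have $\chi_B=\chi_0$, so the equation on the base has no solution.

The class $[k\alpha_0+\tau\chi_0]$ is proportional to $H-xE$, where $x>1/2$ exactly when $\tau>0$. A direct computation shows that $\mu_k(\mathbb P^1\times E)<\mu_k(X)$ if and only if $\frac89<\frac{4x}{2+x^2}$, that is, $x>1/2$. By Corollary \ref{cor:sub}, the equation on $X$ is solvable for $k\gg0$ if and only if $\tau>0$. Thus the data on the fibers and on the base do not decide solvability.
\end{example}

\begin{example}[Fibers with no solution]
Let $X=Y_0\times C\to C$, with $\int_C\omega_B=1$. On $C\times C$, take the invariant form in the class of the diagonal minus the two axes. Let $u$ be its pullback by the map $X\to C\times C$ given by the first factor of $C\times C$ and by the base. Put $\omega_X=\alpha_0+u$ and $\chi=\chi_0+\omega_B$.

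The form $u$ vanishes on the fibers, so no fiber admits a solution. The only critical subvariety other than $X$ that dominates the base is $E\times C$, on which $u$ also vanishes. Since $\int_X\alpha_0\wedge u^2=\int_X\chi_0\wedge u^2=-2$, we find
\[
\mu_k(X)=\frac{16}9+\frac{\frac74+\frac{14}9}{\frac74k-2}>\frac{16}9+\frac1k=\mu_k(E\times C).
\]
By Corollary \ref{cor:curve}, the $J_\chi$-equation is solvable on $X$ for all $k\gg0$.
\end{example}

\end{document}
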